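# Structure Learning in Inverse Ising Problems by Linear Estimators Beyond the Paramagnetic Phase

Claude

*Autonomous unpublished manuscript*

## Abstract

Linear regression is a mismatched estimator for Ising data, and its guarantees for structure learning have so far assumed a paramagnetic teacher. We remove this assumption for ferromagnets. For any locally tree-like graph of bounded degree, with nonuniform positive couplings and at any temperature, we prove that the inverse correlation matrix is asymptotically supported on the edges. Each coupling is then an explicit function of two matrix entries. It follows that the two-stage ridge estimator of Meng, Obuchi and Kabashima recovers all but an arbitrarily small fraction of the neighborhoods, and their couplings, from $M\gg N^{2/3}\log N$ samples of $N$ spins. Repeating its first stage, or using the Lasso, lowers this to $M=O(\log N)$. On random regular graphs with uniform coupling only $O(1)$ neighborhoods can be missed, and none if the girth is large. This holds at every temperature, including the critical one. The results on typical neighborhoods also hold for couplings with random signs below the Kesten–Stigum bound. No replica or cavity ansatz is used.

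## 1 Introduction

The inverse Ising problem asks for the couplings of a spin system given samples of its configurations [4]. For bounded degree and bounded couplings, nonlinear local estimators solve it with $O(\log N)$ samples on every graph and at every temperature [5, 6, 7]. These estimators use more than the pair correlations. Inverting the pair correlations alone is computationally hard in general [8, 9], and a recent general algorithm uses moments whose order grows with the interaction strength [10]. It is therefore natural to ask when linear regression, which reads only pair correlations, is enough.

Meng, Obuchi and Kabashima [1] studied this question with the replica and cavity methods. They predicted that ridge regression, followed by pruning and an unregularized refit, recovers the neighborhood of a spin from $M=\alpha N$ samples for every $\alpha>0$. They later analyzed the Lasso [2] and gave consistency theorems for it with $O(\log N)$ samples [3], which are the closest earlier results. All three papers assume a tree-like and paramagnetic teacher. For a ferromagnet of degree $d$ and coupling $K$, this means $(d-1)\tanh K<1$. Relaxing the paramagnetic assumption is listed as an open direction in [1].

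There are reasons to expect failure at low temperature. Distant spins are then strongly correlated, and the samples come from several states. Mean-field inversions are known to break down in such phases, and the proposed remedy is to cluster the samples first [11, 12].

We prove that a locally tree-like ferromagnet needs no such remedy. Near a typical spin, the distant spins reveal essentially one random sign. Least squares can represent this sign by spreading very small coefficients over many spins. What remains is the regression inside a single state, which is supported on the true neighbors. This gives rigorous guarantees at all temperatures for the estimator of [1] and for the thresholded Lasso of [3]. It also gives a formula that removes the bias of the estimated couplings without knowledge of the phase.

Several ingredients come from earlier work. The sparsity of the inverse covariance on trees is proved in [13], and its entries are the Bethe formulas of [14, 15]. Comparison with a small positive field follows Dembo and Montanari [16]. Identifying the local state from maximal edge correlations is an idea of Montanari, Mossel and Sly [17], extended to irregular graphs by Basak and Dembo [18] under a continuity hypothesis. We prove the continuity that we need. Repeated ridge screening was proposed by Fan and Lv [19]. Our contribution is the passage from the local state to the regression on all $N$ spins, and the resulting recovery theorems.

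Section 2 defines the estimators and the teachers. Section 3 analyzes the inverse correlation matrix, Section 4 treats finite samples, and Section 5 discusses the limitations. The proofs are in the appendices.

## 2 Inverse Ising Problem

Let $G=(V,E)$ have $N$ vertices and degrees at most $\Delta\ge2$. As in [1], the teacher has no external field:

$$P(s)\propto\exp\Big(\sum_{ij\in E}J_{ij}s_is_j\Big),\qquad s\in\{\pm1\}^V,\qquad 0<a\le|J_{ij}|\le b .$$

The temperature is absorbed in $J$, and $\Delta,a,b$ are arbitrary fixed constants. Put $\theta_{ij}=\tanh J_{ij}$ on edges, $\theta_{ij}=0$ elsewhere, and $\bar\theta=\tanh b$. Write $C=\mathbb E[ss^\top]$ and $\Theta=C^{-1}$. Let $\hat C$ be the empirical version of $C$ from $M$ independent samples.

We use the standard bound

$$z^\top Cz\ge\kappa\|z\|_2^2,\qquad \kappa=\frac1{(\Delta+1)\cosh^2(\Delta b)}. \tag{1}$$

To see it, color $G$ properly with $\Delta+1$ colors and take the class carrying the largest share of $\|z\|_2^2$. Given all other spins, the spins of this class are independent with variances at least $\cosh^{-2}(\Delta b)$.

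### 2.1 Linear Estimators

Call the center spin $0$. For a vector $w$ with $w_0=0$, let $\mathcal L(w)=\mathbb E(s_0-w\cdot s)^2$, and let $\hat{\mathcal L}$ be its empirical version. The minimum of $\mathcal L$ is $\rho^*=1/\Theta_{00}\in[\kappa,1]$, attained at $w^*_j=-\rho^*\Theta_{0j}$. Moreover

$$\mathcal L(w)-\rho^*=(w-w^*)^\top C(w-w^*)\ge\kappa\|w-w^*\|_2^2. \tag{2}$$

A *ridge step* acts on a candidate set $S$. It minimizes

$$\hat{\mathcal L}(w)+\lambda_S\|w\|_2^2,\qquad \lambda_S=A\Big(1+\frac{|S|\log N}{M}\Big),$$

over $w$ supported on $S$, and keeps the indices with $|w_j|\ge K_1/\lambda_S$. Here $A$ and $K_1$ are constants. We study three estimators $\hat w$.

- **Two-stage ridge** [1]. Make one ridge step from $S=V\setminus\{0\}$, then minimize $\hat{\mathcal L}$ on the surviving set.
- **Multi-stage ridge.** Make $\lceil\log_2N\rceil$ successive ridge steps, then minimize $\hat{\mathcal L}$ on the surviving set.
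- **Lasso** [2, 3]. Minimize $\hat{\mathcal L}(w)+\lambda\|w\|_1$ with a constant $\lambda$.

In each case the estimated neighbors are the $j$ with $|\hat w_j|>K_2:=\kappa\tanh(a)/8$. Their couplings are estimated by

$$\tanh 2\hat J_{0j}=\frac{2\hat w_j}{\hat\rho+2\hat w_j\hat C_{0j}},\qquad\hat\rho=\hat{\mathcal L}(\hat w). \tag{3}$$

All three estimators run in polynomial time and depend on the data only through $\hat C$.

### 2.2 Problem Setup

Let $B_r(o)$ be the ball of radius $r$ about $o$. We consider sequences of graphs with $N\to\infty$ that are *locally tree-like*: for each $r$, the ball $B_r(o)$ induces a tree for all but $o(N)$ vertices $o$. No limiting tree is assumed. There are four settings.

- **(F) Ferromagnets.** All couplings are positive. Nothing else is assumed.
- **(S) Random signs.** The magnitudes are fixed, the signs are independent and uniform, and $(\Delta-1)\bar\theta^2<1$.
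- **(U) Uniqueness.** The signs are arbitrary and $(\Delta-1)\bar\theta\le1$.
- **(X) Ordered expanders.** All couplings are positive and all degrees are at least $d$. There are constants $\zeta,\nu>0$ with $(d-1-\zeta)\tanh a>1$ such that every vertex set $U$ has at least $(d-2-\zeta)|U|$ boundary edges if $|U|\le\nu N$, and at least $\nu|U|$ if $|U|\le N/2$.

Setting (F) is the main one. For regular graphs, (S) is the regime considered in [1]. Settings (U) and (X) give conclusions at every vertex far from short cycles.

Below, $c>0$ and the constants in $O(\cdot)$ and $\lesssim$ depend only on $\Delta,a,b$, and in (X) also on $d,\zeta$.

## 3 Statistical Mechanical Analysis

### 3.1 Conditioning on Distant Spins

Suppose $B_R(o)$ induces a tree. Freeze all spins outside $B_{R-1}(o)$, and let $\mathcal F$ be the $\sigma$-field they generate. Put $m^{\mathcal F}_v=\mathbb E[s_v\mid\mathcal F]$.

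A *profile* is a deterministic vector $m\in[0,1]^V$. In (S) and (U) we always take $m=0$. Let $\Lambda\ge1$ be a constant, which equals $1$ except in (X).

Given $0<\delta\le\varepsilon<1$, $L\ge1$ and $R\ge L+2$, call $o$ **$(\varepsilon,L;\delta,R)$-good** if $B_R(o)$ induces a tree and the following two conditions hold.

- **(G1)** There is an $\mathcal F$-measurable sign $\sigma$ with $\mathbb E|m_v^{\mathcal F}-\sigma m_v|\le\delta$ for all $v\in B_L(o)$.
- **(G2)** For each $v\in B_1(o)$ there is a vector $y^v$, supported on $B_L(o)$, with $\|y^v\|_1\le\Lambda$, $\|y^v\|_2\le\varepsilon$ and $|y^v\cdot m-m_v|\le\varepsilon$.

Condition (G1) says that the distant spins determine the local magnetizations only through one sign. Condition (G2) says that a thinly spread linear function can imitate this sign.

**Theorem 1.** *In each of the four settings, for every $\varepsilon$ there is $L$, and then for every $\delta\le\varepsilon$ there is $R$, with the following property. For all large $N$, some profile makes all but $\varepsilon N$ vertices good. In (S) this holds with probability tending to one over the signs. In (U) and (X), every vertex $o$ for which $B_R(o)$ induces a tree is good.*

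The proof is in Appendix B. It treats all ferromagnets at once and never locates the critical temperature.

### 3.2 The Inverse Correlation Matrix

For $i\ne j$ define

$$W_{ij}=\frac{\theta_{ij}}{1+\theta_{ij}^2-2\theta_{ij}C_{ij}}. \tag{4}$$

This vanishes off the edges. On an edge it has the sign of $J_{ij}$ and satisfies

$$|W_{ij}|\ge\frac{\tanh a}{4},\qquad \tanh 2J_{ij}=\frac{2W_{ij}}{1+2W_{ij}C_{ij}},\qquad 1+2W_{ij}C_{ij}\ge\frac14. \tag{5}$$

These follow from (4) and $\tanh2J=2\theta/(1+\theta^2)$.

**Theorem 2.** *There is a constant $\Lambda'$ with the following property. For every $\gamma>0$ there is $\varepsilon>0$ such that, whenever the center $0$ is $(\varepsilon,L;\delta,R)$-good for some $L,\delta,R$:*

*(a) $\sum_{j\ne0}(\Theta_{0j}+W_{0j})^2\le\gamma$;*

*(b) some $\tilde w$ supported on $B_L(0)\setminus\{0\}$ has $\|\tilde w\|_1\le\Lambda'$ and $\mathcal L(\tilde w)\le\rho^*+\gamma$.*

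*Consequently, in all four settings (in probability in (S)),*

$$\frac1N\sum_{i\ne j}(\Theta_{ij}+W_{ij})^2\longrightarrow0 .$$

The proof is in Appendix C. In the paramagnetic phase $C_{ij}\approx\theta_{ij}$ on edges, and (4) reduces to the value $\theta_{ij}/(1-\theta_{ij}^2)$ behind Theorem 1 of [1]. In the ordered phase the value changes, but the support does not.

Formula (4) is the Bethe formula written without magnetizations. This form matters because the magnetizations of the two states cancel in the data, while $C_{ij}$ is the same in both. Equation (3) is the empirical version of the identity in (5).

## 4 Structure Learning

Fix an accuracy $\tau\in(0,1)$. A vertex is *recovered* if its estimated neighborhood is exactly the true one and $|\hat J-J|\le\tau$ on all its edges.

**Theorem 3.** *In each of the four settings there are constants $A,K_1,\lambda,A_1,R$, depending on $\tau$ and the model constants but not on $N$, such that the following hold with probability tending to one.*

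*(i) If $M/(N^{2/3}\log N)\to\infty$, two-stage ridge recovers all but $\tau N$ vertices. This covers $M=\alpha N$ for every $\alpha>0$.*

*(ii) If $M\ge A_1\log N$, multi-stage ridge recovers all but $\tau N$ vertices.*

*(iii) If $M\ge A_1\log N$, the Lasso recovers all but $o(N)$ vertices.*

*In (U) and (X), at the same sample sizes, each estimator recovers every vertex $o$ for which $B_R(o)$ induces a tree. In particular, it recovers the whole graph if the girth exceeds $2R+1$.*

The proof is in Appendix D. Since degrees are bounded, (iii) recovers all but $o(N)$ of the edges, each confirmed from both endpoints.

The role of the first stage differs from its role in [1]. In the ordered phase it must retain the true neighbors and also enough other spins to represent the sign $\sigma$ in the refit. We show that it retains all of $B_L(0)$.

**Corollary.** *Let $G$ be a uniformly random $d$-regular graph, $d\ge3$, with uniform coupling $K>0$. For every $K$, at the sample sizes of Theorem 3, each estimator misses a number of vertices that is bounded in probability. If $G$ is conditioned to have girth above a constant $g(d,K,\tau)$, each recovers the whole graph with probability tending to one.*

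*Proof.* If $(d-1)\tanh K\le1$, we are in (U). Otherwise choose $\zeta>0$ with $(d-1-\zeta)\tanh K>1$. For some $\nu>0$, both expansion bounds in (X) hold with probability tending to one ([20, Theorem 4.16], [21]). The numbers of cycles of fixed lengths converge to independent Poisson variables [21]. Hence the number of vertices whose $R$-ball is not a tree is bounded in probability, and the girth condition has probability bounded away from zero. ∎

## 5 Summary and Discussion

For ferromagnets, the paramagnetic assumption of [1, 2, 3] is unnecessary for structure learning by thresholded linear regression. Pair correlations from $O(\log N)$ samples determine almost all neighborhoods and couplings of any bounded-degree, locally tree-like ferromagnet, at any temperature.

Several limitations remain.

- Degrees are bounded, so the Erdős–Rényi graphs simulated in [1] are not covered.
- In (F) and (S) we allow exceptional vertices. Recovery of the whole graph is proved only in (U) and (X) with large girth.
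- The constants are not optimized, and some come from a compactness argument. We do not give the sharp error curves predicted in [1, 2], and unlike one theorem of [3] we always threshold.
- In a spin glass phase the distant spins should carry more than one sign. We make no claim there.

## Appendices

### Appendix A: Tree Recursions

For a tree model with fields $H_i$, the cavity fields on directed edges satisfy

$$x_{i\to j}=H_i+\sum_{k\in\partial i\setminus j}f_{ik}(x_{k\to i}),\qquad f_{ik}(x)=\operatorname{artanh}(\theta_{ik}\tanh x). \tag{6}$$

The magnetization $m_i$ is the $\tanh$ of the same expression summed over all of $\partial i$. Write $\bar e$ for the reversal of $e=(i\to j)$. The pair $(s_i,s_j)$ has law proportional to $\exp(J_{ij}s_is_j+x_es_i+x_{\bar e}s_j)$, so

$$\mathbb E[s_is_j]=\psi_e(p_e),\qquad p_e=\tanh x_e\tanh x_{\bar e},\qquad\psi_e(p)=\frac{\theta_e+p}{1+\theta_ep}. \tag{7}$$

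All cavity fields below are bounded by $X=1+\Delta b$. The derivative $\psi_e'$ is bounded above and below by positive constants.

Differentiating $m_v$ in $H_{v'}$ expresses $\operatorname{Cov}(s_v,s_{v'})$ as $1-m_v^2$ times a product of factors $f'$ along the path from $v'$ to $v$. For a path of length $\ell$ this gives

$$c^{\ell+1}\le|\operatorname{Cov}(s_v,s_{v'})|\le\bar\theta^{\,\ell}, \tag{8}$$

and the sign is the product of the coupling signs along the path.

For couplings in $[a/2,b]$, the function $f$ is odd and increasing. On $[0,X]$ we have $f'\ge c$ and

$$-f''(x)=\frac{2\theta(1-\theta^2)\tanh x\,(1-\tanh^2x)}{(1-\theta^2\tanh^2x)^2}\ge cx .$$

Integrating gives

$$f(x)-xf'(x)\ge cx^3. \tag{9}$$

We also regard (6) as a recursion on the directed edges of $G$ itself.

**Lemma 1.** *Let the couplings lie in $[a/2,b]$ and let $H_i\equiv h\in[0,1]$. Suppose (6) preserves the box of fields with values in $[x_0,X]$, where $x_0>0$. Then it has a unique fixed point $x$ in this box. After $n$ iterations from any point of the box, every field is within $O_{x_0}(q^n)$ of $x$, where $q<1$ does not depend on the graph.*

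*Proof.* By (9), $xf'(x)/f(x)\le q<1$ on $[x_0,X]$. Thus $\log f$ is $q$-Lipschitz in $\log x$. Adding positive terms does not increase the largest ratio between two families. So (6) is a contraction for the metric $\max_e|\log x_e-\log x'_e|$. ∎

For $h>0$ the lemma applies with $x_0=h$.

### Appendix B: Proof of Theorem 1

#### B.1 Setting (U)

Take $m=0$ and $y^v=0$. The conditional cavity fields $n$ levels away from the frozen spins are bounded in absolute value by the $n$-th iterate of

$$x\mapsto(\Delta-1)\operatorname{artanh}(\bar\theta\tanh x),$$

started at $X$. This map lies strictly below the identity on $(0,\infty)$, so the iterates tend to zero. Hence (G1) holds for large $R$.

#### B.2 Two Lemmas for Positive Couplings

**Lemma 2.** *For every $L$ and $\delta>0$ there are $L'>L$ and $\eta>0$ with the following property. Let $B_{L'}(o)$ be a tree. Let $x\ge0$ and $x'$ be fields on its directed edges, bounded by $X$. Suppose they satisfy (6) at all vertices of $B_{L'-1}(o)$, with external fields $h\in[0,\eta]$ and $0$ respectively. If*

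$$|x'_e|\le x_e+\eta\quad\text{and}\quad|p'_e-p_e|\le\eta\qquad\text{for all }e,$$

*then for some sign $\sigma$ the magnetizations satisfy $|m'_v-\sigma m_v|\le\delta$ on $B_L(o)$.*

*Proof.* Otherwise take counterexamples with $L'\to\infty$ and $\eta\to0$. Along a subsequence the rooted trees, couplings and fields converge on every ball. In the limit, $x$ and $x'$ solve (6) with zero external field, $|x'|\le x$, and $p'=p$. It suffices to show that $x'=\pm x$. This is clear if $x\equiv0$, so assume otherwise.

We first find an edge with $p_e>0$. Suppose there is none, and take $x_{i\to j}>0$. Then $x_{k\to i}>0$ for some $k\ne j$. A second such neighbor would give $x_{i\to k}>0$, hence $p_{ik}>0$. So $k$ is unique, and $x_{i\to j}\le\bar\theta x_{k\to i}$. Repeating this step produces unbounded fields, a contradiction.

On an edge with $p_e>0$, the conditions $|x'|\le x$ and $p'_e=p_e$ force $(x'_e,x'_{\bar e})=\pm(x_e,x_{\bar e})$. Flip $x'$ if necessary so that the sign is plus. Since $x'\le x$ and $f$ is strictly increasing, equality of one field forces equality of all its inputs in (6). Thus all fields pointing toward this edge agree. These determine the fields pointing away from it, so $x'=x$. ∎

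**Lemma 3.** *For $\beta\in[1/2,1]$ and $h\in(0,1]$, let $x(\beta,h)$ be the fixed point of Lemma 1 with couplings $\beta J$. Uniformly in $h$ and $G$,*

$$\sum_{e}|p_e(1,h)-p_e(\beta,h)|\lesssim N(1-\beta)^{1/3}.$$

*Proof.* Put $u_e=f_e(x_e)$ and $g_e=f_e'(x_e)$. Let $(\mathcal Au)_{i\to j}=\sum_{k\in\partial i\setminus j}u_{k\to i}$, so that $x=h+\mathcal Au$. By (9),

$$u_e=g_e(\mathcal Au)_e+r_e,\qquad r_e\ge cx_e^3>0. \tag{10}$$

Since $u>0$, the nonnegative matrix $g\mathcal A$ has spectral radius below one. By the implicit function theorem, $u$ is differentiable in $\beta$. Writing a dot for this derivative,

$$\dot u_e=g_e(\mathcal A\dot u)_e+\phi_e,\qquad0\le\phi_e\le b, \tag{11}$$

where $\phi_e$ is the derivative of $f_e$ in $\beta$ at fixed argument. In particular $\dot u\ge0$ and $\dot x\ge0$.

For $e=(i\to j)$ define $\omega_e=(1-m_i^2)/g_e$. Both $(1-m_i^2)g_{\bar e}$ and $(1-m_j^2)g_e$ equal the covariance in the two-spin law preceding (7). Hence $\omega_e=\omega_{\bar e}$. These weights are bounded above and below by positive constants.

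Multiply (10) by $\omega_e\dot u_{\bar e}$ and (11) by $\omega_eu_{\bar e}$, and sum over directed edges. The left sides agree by reversal of edges. The terms containing $\mathcal A$ agree, since both equal

$$\sum_i(1-m_i^2)\sum_{j\ne k\in\partial i}u_{k\to i}\,\dot u_{j\to i}.$$

Therefore

$$\sum_e\omega_er_e\dot u_{\bar e}=\sum_e\omega_e\phi_eu_{\bar e}\lesssim N .$$

Since $\dot u_{\bar e}\ge c\,\dot x_{\bar e}$, this gives $\sum_ex_e^3\dot x_{\bar e}\lesssim N$. We also have

$$0\le\frac{d}{d\beta}p_e^3\le3\big(x_e^3\dot x_{\bar e}+x_{\bar e}^3\dot x_e\big).$$

Integrate in $\beta$, use $(p-p')^3\le p^3-p'^3$ for $p\ge p'\ge0$, and apply Hölder's inequality. ∎

#### B.3 An Estimate Common to (F) and (X)

Take $L',\eta$ from Lemma 2 for $(L,\delta/2)$. Let $x$ be a fixed point from Lemma 1 with couplings $J$ and field $h\le\eta$. Use its magnetizations as the profile $m$, and define the deficits

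$$D_e=\psi_e(p_e)-C_{ij},\qquad e=ij\in E .$$

Suppose $B_R(o)$ is a tree. Since $f$ is odd and increasing, the conditional fields $x^{\mathcal F}$ are bounded in absolute value by the iterates of (6) started from $X$. By Lemma 1,

$$|x^{\mathcal F}_e|\le x_e+\epsilon_R\quad\text{on }B_{L'}(o),$$

where $\epsilon_R\to0$ as $R\to\infty$ for fixed $x_0$ and $L'$. Thus $p^{\mathcal F}_e\le p_e+O(\epsilon_R)$. Because $C_{ij}=\mathbb E\psi_e(p_e^{\mathcal F})$, we obtain

$$D_e\ge-O(\epsilon_R),\qquad\mathbb E|p^{\mathcal F}_e-p_e|\lesssim D_e^++\epsilon_R, \tag{12}$$

where $D_e^+=\max(D_e,0)$. Once $\epsilon_R\le\eta$, Markov's inequality and Lemma 2 give an $\mathcal F$-measurable sign $\sigma$ with

$$\max_{v\in B_L(o)}\mathbb E|m_v^{\mathcal F}-\sigma m_v|\le\frac\delta2+O\Big(\frac1\eta\sum_{e\subset B_{L'}(o)}(D_e^++\epsilon_R)\Big). \tag{13}$$

For (G1), it remains to show that the deficits are small.

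#### B.4 Setting (F)

Let $\Phi(\beta,h)=N^{-1}\log Z(\beta,h)$, where $Z(\beta,h)$ is the partition function with couplings $\beta J$ and uniform field $h$. The function $\Phi$ is convex in $\beta$, and $|\Phi(\beta,h)-\Phi(\beta,0)|\le h$. For $t\in(0,1/2]$ and $h=t^2$,

$$\frac1N\sum_{ij\in E}J_{ij}C_{ij}=\partial_\beta\Phi(1,0)\ge\frac{\Phi(1,h)-\Phi(1-t,h)-2h}{t}\ge\partial_\beta\Phi(1-t,h)-2t .$$

Griffiths' inequality states that, with nonnegative couplings and fields, deleting edges cannot increase a correlation. So each edge correlation at $(1-t,h)$ is at least its value in a surrounding ball with free boundary. For all but $o(N)$ edges, a ball of any fixed radius is a tree. By Lemma 1, the value in this tree tends uniformly to (7), evaluated at the fixed point for $(1-t,h)$, as the radius grows.

Lemma 3 replaces $1-t$ by $1$ at an average cost $O(t^{1/3})$. With $x=x(1,h)$ we conclude that

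$$\sum_eJ_eD_e\le N\big(O(t^{1/3})+o(1)\big).$$

The first bound in (12), applied with arbitrarily large radii, shows that the negative parts of the $D_e$ sum to $o(N)$. Hence $\sum_eD_e^+\lesssim N(t^{1/3}+o(1))$.

Now average the error term in (13) over $o$. Choose $t$ small and then $R$ large. Markov's inequality gives (G1) at all but $\varepsilon N/2$ vertices for large $N$.

We next choose $L$ for (G2), in a way that does not depend on the profile. Put $n=\lceil\varepsilon^{-2}\rceil$ and $L=2\ell+1$. Call $v$ *poor* if $|B_\ell(v)|\ge\ell$ and fewer than $n$ vertices $v'\in B_{2\ell}(v)$ have $m_{v'}\ge m_v$.

Any ball of radius $\ell$ contains fewer than $n$ poor vertices. Otherwise the one with the smallest $m$ would not be poor. Counting pairs of vertices at distance at most $\ell$ shows that there are at most $nN/\ell$ poor vertices. Choose $\ell$ so large that at most $\varepsilon N/2$ vertices $o$ have a poor vertex in $B_1(o)$.

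Let $o$ be any other vertex satisfying (G1), and let $v\in B_1(o)$. There are two cases.

- There are $n$ vertices $v'\in B_{2\ell}(v)$ with $m_{v'}\ge m_v$. Set $y^v_{v'}=m_v/(nm_{v'})$ on them. Then $y^v\cdot m=m_v$, $\|y^v\|_1\le1$ and $\|y^v\|_2\le\varepsilon$.
- We have $|B_\ell(v)|<\ell$. Then the component of $v$ contains no frozen spin, so $m^{\mathcal F}_v=0$. By (G1), $m_v\le\delta\le\varepsilon$, and $y^v=0$ works.

#### B.5 Setting (X)

Put $\theta_0=\tanh a$. Let $\pi>0$ be the survival probability of a branching process with $\mathrm{Bin}(d-1,\theta_0)$ offspring. Since $(d-1)\theta_0>1$, we can choose $x_0\in(0,1]$ with

$$(d-1)\operatorname{artanh}(\theta_0\tanh x_0)\ge x_0,\qquad \pi_0:=1-e^{-2x_0}\le\pi .$$

Lemma 1 then applies with $h=0$, and its profile satisfies $m_v\ge\tanh x_0$. So (G2) holds with $\Lambda=1/\tanh x_0$: take $L=n=\lceil\Lambda^2/\varepsilon^2\rceil$ and put $y^v_{v'}=m_v/(nm_{v'})$ on any $n$ vertices of $B_L(o)$.

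By (13), it remains to make $D_e^+$ arbitrarily small at every edge with a sufficiently large tree neighborhood.

*Percolation.* Consider bond percolation on $G$ with parameter $\theta_0$, and explore the cluster of a vertex one edge at a time, as in [25]. If the cluster has size $j\le\nu N$, the exploration makes at least $(d-1-\zeta)j-1$ queries, of which only $j-1$ succeed. By Chernoff's bound, a size in $(k,\nu N]$ therefore has probability $O(e^{-ck})$.

Alon, Benjamini and Stacey [22] proved that, on expanders of bounded degree, the probability of two clusters of size at least $\nu N$ tends to zero.

Fix $e=ij$. Let $T$ consist of the two trees of depth $n'$ hanging from $i$ and $j$ in $G-e$. Let $G'$ be $G$ with $e$ and the edges of $T$ removed. Assume that the neighborhood of $e$ remains a tree for $k$ further levels.

In percolation on $G'$, call a leaf of $T$ *active* if it connects $k$ levels down its own subtree. Leaves are active independently, each with probability at least $\pi$. Percolation on $G'$ is percolation on $G$ conditioned on an event whose probability is bounded below in terms of $n'$. Hence all active leaves belong to one cluster of $G'$ with probability $1-O_{n'}(e^{-ck})-o(1)$, uniformly in $e$.

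*Comparison.* We use the following standard facts about the random-cluster representation [23]. It has $q=2$ and edge parameters $1-e^{-2J}$, and spin correlations equal connection probabilities. It dominates independent percolation with parameters $\tanh J$, and is dominated by independent percolation with parameters $1-e^{-2J}$. Connection probabilities increase when more boundary vertices are wired together.

Let $C'_{ij}$ be the correlation in $G-e$, and condition its random-cluster configuration on the edges of $G'$. Up to the error above, $C'_{ij}$ is at least the mean probability that $i$ and $j$ are connected in the random-cluster model on $T$, when an independent $\pi_0$-subset of the leaves is wired together.

Now join every leaf of $T$ to a ghost vertex by an edge of parameter $\pi_0$. In this model the set of open ghost edges is dominated by an independent $\pi_0$-subset. So the preceding mean is at least the correlation of $s_i$ and $s_j$ on $T$ with field $x_0$ at the leaves.

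That correlation is the product of the two root magnetizations. By Lemma 1 it tends uniformly to $p_e$ as $n'\to\infty$. Finally, $C_{ij}=\psi_e(C'_{ij})$. Taking $n'$, then $k$, then $N$ large makes $D_e^+$ as small as required. Choose $R$ to contain these neighborhoods for all edges of $B_{L'}(o)$.

#### B.6 Setting (S)

Take $m=0$ and $y^v=0$. We compare the model with its planted version, a device used for example in [26]. Let $\iota_e$ be the sign of $J_e$, and put $\chi_e=\iota_es_is_j$ for $e=ij$. Define

$$\mathsf P(\iota,s)=2^{-|E|-N}\prod_e(1+|\theta_e|\chi_e),\qquad \tilde Z(\iota)=2^{-N}\sum_s\prod_e(1+|\theta_e|\chi_e).$$

Under $\mathsf P$ the $\chi_e$ are independent with means $|\theta_e|$. The true joint law of signs and spins is $\mathsf Q=\mathsf P/\tilde Z$. Thus $\mathrm{KL}(\mathsf Q\|\mathsf P)=-\mathbb E_\iota\log\tilde Z$, where $\mathbb E_\iota$ averages over uniform signs.

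We have $\mathbb E_\iota\tilde Z=1$. Every even subgraph is an edge-disjoint union of cycles, so

$$\mathbb E_\iota\tilde Z^2=\sum_{F\text{ even}}\prod_{e\in F}\theta_e^2\le\exp\Big(\sum_{\ell}n_\ell\,\bar\theta^{2\ell}\Big)=e^{o(N)} .$$

Here $n_\ell$ counts cycles of length $\ell$. The last equality uses $n_\ell=o(N)$ for fixed $\ell$, the bound $n_\ell\le N\Delta(\Delta-1)^{\ell-1}$, and $(\Delta-1)\bar\theta^2<1$.

By the Paley–Zygmund inequality, $\tilde Z\ge1/2$ with probability at least $e^{-o(N)}$. Flipping one sign changes $\log\tilde Z$ by at most $2b$. McDiarmid's inequality then forces $\mathbb E_\iota\log\tilde Z\ge-o(N)$. Hence $\mathrm{KL}(\mathsf Q\|\mathsf P)=o(N)$.

If $B_R(o)$ is a tree, put $Y_o=\sum_{v\in B_L(o)}|m_v^{\mathcal F}|$, and otherwise put $Y_o=0$. A gauge transformation on the ball shows that $Y_o$ is a function of the $\chi_e$ in that ball. Under $\mathsf P$, the transformed spins have the law of the free ferromagnet on the ball, up to a global sign.

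For this tree model, Evans, Kenyon, Peres and Schulman [24] proved

$$(\mathbb E|m_v^{\mathcal F}|)^2\le2\sum_{v'}\ \prod_{e\in\text{path}(v,v')}\theta_e^2,$$

where the sum is over the frozen boundary vertices. The right side is $O\big(\sum_{\ell\ge R-L}((\Delta-1)\bar\theta^2)^\ell\big)$. For large $R$ we therefore have $\mathbb E_{\mathsf P}\sum_oY_o\le\varepsilon\delta N/6$.

Each $\chi_e$ affects boundedly many of the $Y_o$. By McDiarmid's inequality, the event $\mathcal E=\{\sum_oY_o>\varepsilon\delta N/3\}$ has exponentially small $\mathsf P$-probability. The entropy inequality gives

$$\mathsf Q(\mathcal E)\le\frac{\mathrm{KL}(\mathsf Q\|\mathsf P)+\log2}{\log(1/\mathsf P(\mathcal E))}\to0 .$$

Since the $Y_o$ are bounded, $\sum_o\mathbb E[Y_o\mid\iota]\le\varepsilon\delta N/2$ with probability tending to one. Markov's inequality gives (G1) outside $\varepsilon N/2+o(N)$ vertices. ∎

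### Appendix C: Proof of Theorem 2

**Regression with the distant spins frozen.** Put $\bar s_v=s_v-m^{\mathcal F}_v$ and $\Gamma_{vv'}=\operatorname{Cov}(s_v,s_{v'}\mid\mathcal F)$. For $j\in\partial0$ let

$$\zeta_j=\bar s_j-\frac{\Gamma_{0j}}{\Gamma_{00}}\bar s_0=s_j-\mathbb E[s_j\mid s_0,\mathcal F].$$

Define $\xi$ and its coefficients $T_v$ by

$$\xi=\frac{\bar s_0}{\Gamma_{00}}-\sum_{j\in\partial0}\frac{\Gamma_{0j}\,\zeta_j}{\Gamma_{00}\Gamma_{jj}-\Gamma_{0j}^2}=\sum_{v\in B_1(0)}T_v\bar s_v .$$

Given $s_0$ and $\mathcal F$, the $\zeta_j$ are independent and centered. Hence $\mathbb E[\xi s_0\mid\mathcal F]=1$, and $\mathbb E[\xi s_j\mid\mathcal F]=0$ for $j\in\partial0$.

If $v$ lies in the branch behind $j$, its conditional mean given $\mathcal F$ and the spins in $B_1(0)$ is affine in $s_j$. So $\mathbb E[\xi s_v\mid\mathcal F]=0$. The same holds for frozen $v$, because $\mathbb E[\xi\mid\mathcal F]=0$. Therefore

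$$\mathbb E[\xi s_v]=\mathbf 1\{v=0\}\qquad\text{for all }v\in V .$$

Let $\Theta_0$ be row $0$ of $\Theta$. The last identity says that $\Theta_0\cdot s$ is the orthogonal projection of $\xi$ onto the span of all spins. With (1), every $z\in\mathbb R^V$ satisfies

$$\kappa\|z-\Theta_0\|_2^2\le(z-\Theta_0)^\top C(z-\Theta_0)\le\mathbb E(\xi-z\cdot s)^2. \tag{14}$$

This inequality requires no decay of correlations in $G$.

**The coefficients.** Fix $j\in\partial0$. Write $\theta=\theta_{0j}$, $t=\tanh x^{\mathcal F}_{0\to j}$, $t'=\tanh x^{\mathcal F}_{j\to0}$ and $p=tt'$. The two-spin law gives

$$(1+\theta p)^2\,(\Gamma_{00},\Gamma_{jj},\Gamma_{0j})=\big((1-t^2)(1-\theta^2t'^2),\ (1-t'^2)(1-\theta^2t^2),\ \theta(1-t^2)(1-t'^2)\big).$$

Put $C^{\mathcal F}_{0j}=\mathbb E[s_0s_j\mid\mathcal F]=(\theta+p)/(1+\theta p)$. Substitution yields

$$-T_j=\frac{\theta(1+\theta p)}{(1-\theta^2)(1-\theta p)}=\frac{\theta}{1+\theta^2-2\theta C^{\mathcal F}_{0j}},\qquad T_0=\frac{1-\sum_jT_j\Gamma_{0j}}{\Gamma_{00}} .$$

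The map from the two cavity fields to $(m_0^{\mathcal F},m_j^{\mathcal F})$ is odd. It is also the gradient of a uniformly convex function on $[-X,X]^2$, so its inverse is Lipschitz. Thus $C^{\mathcal F}_{0j}$ and all $T_v$ are bounded, even, Lipschitz functions of $(m^{\mathcal F}_v)_{v\in B_1(0)}$.

Compare two independent copies of the frozen spins and apply (G1). The signs $\sigma$ drop out by evenness. With $\bar T_v=\mathbb ET_v$, we get

$$\mathbb E|T_v-\bar T_v|\lesssim\delta,\qquad\mathbb E|C_{0j}^{\mathcal F}-C_{0j}|\lesssim\delta,\qquad\bar T_j=-W_{0j}+O(\delta). \tag{15}$$

**Replacing the intercept.** Let $\mathbf e_v$ be the coordinate vectors, and set

$$z=\sum_{v\in B_1(0)}\bar T_v(\mathbf e_v-y^v).$$

This vector is supported on $B_L(0)$, and $\|z\|_1\le\Lambda'$ for a constant $\Lambda'$. We have

$$\xi-z\cdot s=\sum_v(T_v-\bar T_v)\bar s_v+\sum_v\bar T_v\,(y^v\cdot s-m_v^{\mathcal F}),$$

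$$y^v\cdot s-m_v^{\mathcal F}=y^v\cdot\bar s+y^v\cdot(m^{\mathcal F}-\sigma m)+\sigma(y^v\cdot m-m_v)+(\sigma m_v-m_v^{\mathcal F}).$$

By (15), (G1) and (G2), every term except $y^v\cdot\bar s$ has second moment $O(\varepsilon)$. For that term, split pairs of sites according to whether their distance in the tree exceeds $k$. By (8), for every $k$,

$$\mathbb E(y^v\cdot\bar s)^2\le\Delta^{k+1}\varepsilon^2+\Lambda^2\bar\theta^{\,k}.$$

Hence $\mathbb E(\xi-z\cdot s)^2\le\varepsilon'$, where $\varepsilon'\to0$ as $\varepsilon\to0$, independently of $L$ and $R$.

By (15) and $\|y^v\|_2\le\varepsilon$, the off-diagonal part of $z$ is within $O(\varepsilon)$ of $(-W_{0j})_j$ in $\ell_2$. Together with (14), this proves (a).

For (b), put $\tilde w_j=-\rho^*z_j$ for $j\ne0$. Equations (2) and (14) give

$$\mathcal L(\tilde w)-\rho^*\le2\varepsilon'+2(z_0-\Theta_{00})^2\le2\varepsilon'(1+\kappa^{-1}).$$

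Finally, the rows of $\Theta$ and $W$ are bounded in $\ell_2$. The averaged statement therefore follows from (a) and Theorem 1. ∎

### Appendix D: Proof of Theorem 3

Put $\eta=12\sqrt{\log N/M}$, and write $\hat{\mathbb E}$ for the sample average. For each center and the radius $R$ chosen below, consider the products $s_vs_{v'}$, $\bar s_vs_{v'}$ and $\bar s_v\bar s_{v'}$. There are at most $3N^3$ of them in total, each bounded by $4$. By Hoeffding's inequality, with probability tending to one all their sample averages are within $\eta$ of their means. The rest of the proof is deterministic on this event. We can make $\eta$ small by increasing $A_1$.

**Small excess loss suffices.** Suppose Theorem 2(a) holds, $\eta\le\gamma$, and

$$\mathcal L(\hat w)-\rho^*=O(\gamma),\qquad|\hat\rho-\rho^*|=O(\gamma). \tag{16}$$

By (2), $\hat w$ is within $O(\sqrt\gamma)$ of $(\rho^*W_{0j})_j$ in $\ell_2$. By (5), the latter vector is zero off the neighbors and at least $2K_2$ in absolute value on them. For small $\gamma$, thresholding therefore finds the exact neighborhood.

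By (5), the right side of (3) is then $\tanh2J_{0j}+O(\sqrt\gamma)$. So the center is recovered once $\gamma$ is small in terms of $\tau$. Fix such a $\gamma$, and take $\varepsilon\le\tau$ as in Theorem 2. We verify (16) at every good center.

**Lasso.** Comparison with $w=0$ gives $\|\hat w\|_1\le1/\lambda$. For every $w$,

$$|\hat{\mathcal L}(w)-\mathcal L(w)|\le\eta(1+\|w\|_1)^2 .$$

Comparison with $\tilde w$ from Theorem 2(b) gives

$$\mathcal L(\hat w)\le\rho^*+\gamma+\lambda\Lambda'+\eta(1+\Lambda')^2+\eta(1+1/\lambda)^2 .$$

Take $\lambda=\gamma$ and $\eta\le\gamma^3$. Then (16) holds. These choices do not involve $\varepsilon$, $L$ or $R$. We may therefore apply Theorem 1 with arbitrarily small $\varepsilon$, which leaves only $o(N)$ exceptions. This proves (iii).

**A ridge step retains $B_L(0)$.** Take $L$ from Theorem 1. Suppose $S\cup\{0\}\supseteq B_L(0)$, restrict all matrices to $S\cup\{0\}$, and put

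$$P=\lambda_S\hat C(\hat C+\lambda_SI)^{-1}.$$

The ridge solution is read from row $0$ of $(\hat C+\lambda_SI)^{-1}=\lambda_S^{-2}(\lambda_SI-P)$. It equals $w_j=P_{0j}/(\lambda_S-P_{00})$, so

$$|w_j|\ge|P_{0j}|/\lambda_S. \tag{17}$$

Let $\mathsf X$ be the sample matrix divided by $\sqrt M$. Then $P=\mathsf X^\top(I+\mathsf X\mathsf X^\top/\lambda_S)^{-1}\mathsf X$. For positive definite $\mathsf K$ we have $u^\top\mathsf K^{-1}u\ge2\varphi^\top u-\varphi^\top\mathsf K\varphi$. Hence, for any vector $z$ and any function $g$ of the spins,

$$z^\top Pz\ge2\hat{\mathbb E}[g\,(z\cdot s)]-\hat{\mathbb E}[g^2]-\frac1{\lambda_S}\sum_{v\in S\cup\{0\}}\hat{\mathbb E}[gs_v]^2. \tag{18}$$

Fix $j\in B_L(0)\setminus\{0\}$. Take a unit vector $z$ supported on $\{0,j\}$, and let $g=z\cdot\bar s$. With $\bar\Gamma=\mathbb E\Gamma$,

$$\mathbb E[g\,(z\cdot s)]=\mathbb E[g^2]=z^\top\bar\Gamma z .$$

Moreover, $\mathbb E[gs_v]=0$ for every frozen $v$. The sum in (18) is therefore $O(\Delta^R+\eta^2(|S|+1))$. By the definition of $\lambda_S$,

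$$z^\top Pz\ge z^\top\bar\Gamma z-O(\eta+\Delta^R/A).$$

In the other direction, $P\preceq\hat C$. By (G1), $C=\bar\Gamma+mm^\top+O(\delta)$ on the block $\{0,j\}$. On this block we obtain

$$-\delta'I\preceq P-\bar\Gamma\preceq mm^\top+\delta'I,\qquad\delta'=O(\delta+\eta+\Delta^R/A). \tag{19}$$

In (S) and (U) we have $m=0$, so $|P_{0j}-\bar\Gamma_{0j}|\le\delta'$. The same holds whenever $m$ vanishes on the block.

Otherwise, the matrix $Q=P-\bar\Gamma+\delta'I$ is positive semidefinite and bounded. For a unit vector $n\perp m$ we have $n^\top Qn\le2\delta'$, hence $\|Qn\|_2=O(\sqrt{\delta'})$. So $Q$ is within $O(\sqrt{\delta'})$ of a nonnegative multiple of $mm^\top$. Since $m\ge0$,

$$P_{0j}\ge\bar\Gamma_{0j}-O(\sqrt{\delta'}).$$

By (8), $|\bar\Gamma_{0j}|\ge c^{L+1}$, and $\bar\Gamma_{0j}>0$ for ferromagnets. Set $K_1=c^{L+1}/2$. Choose $\delta$ small, then $R$ from Theorem 1, then $A$ large, and finally $\eta$ small. In all settings $|P_{0j}|\ge K_1$, and by (17) the index $j$ survives. This argument holds for every $S$ at once, so $S$ may depend on the data.

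**A ridge step leaves few candidates.** Comparison with $w=0$ gives $\lambda_S\|w\|_2^2\le1$. The surviving set $S'$ therefore satisfies

$$|S'|\le\frac{\lambda_S}{K_1^2}=\frac A{K_1^2}\Big(1+\frac{|S|\log N}M\Big).$$

Under the hypothesis of (i), a single step gives $\eta(|S'|+1)\to0$.

If $M\ge2AK_1^{-2}\log N$, then $|S'|\le AK_1^{-2}+|S|/2$. After $\lceil\log_2N\rceil$ steps at most $2AK_1^{-2}+1$ candidates remain.

In both cases, after increasing $A_1$ if necessary, the final set $S$ contains $B_L(0)\setminus\{0\}$ and satisfies $\eta(|S|+1)\le\gamma\kappa$.

**The refit.** For $z$ supported on $S\cup\{0\}$, (1) gives

$$|z^\top(\hat C-C)z|\le\eta(|S|+1)\|z\|_2^2\le\gamma\,z^\top Cz .$$

Thus $(1-\gamma)\mathcal L\le\hat{\mathcal L}\le(1+\gamma)\mathcal L$ on vectors supported on $S$. The vector $\tilde w$ of Theorem 2(b) is one of these. Therefore

$$\mathcal L(\hat w)\le\frac{1+\gamma}{1-\gamma}(\rho^*+\gamma),$$

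and (16) follows. This proves (i) and (ii). The assertions for (U) and (X) follow from the last sentence of Theorem 1. ∎

## References

1. X. Meng, T. Obuchi, Y. Kabashima. Structure learning in inverse Ising problems using ℓ2-regularized linear estimator. arXiv:2008.08342.
2. X. Meng, T. Obuchi, Y. Kabashima. Ising model selection using ℓ1-regularized linear regression: a statistical mechanics analysis. arXiv:2102.03988.
3. X. Meng, T. Obuchi, Y. Kabashima. On model selection consistency of Lasso for high-dimensional Ising models. AISTATS 2023, arXiv:2110.08500.
4. H. C. Nguyen, R. Zecchina, J. Berg. Inverse statistical problems: from the inverse Ising problem to data science. arXiv:1702.01522.
5. G. Bresler. Efficiently learning Ising models on arbitrary graphs. STOC 2015.
6. M. Vuffray, S. Misra, A. Lokhov, M. Chertkov. Interaction screening: efficient and sample-optimal learning of Ising models. NeurIPS 2016.
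7. A. Klivans, R. Meka. Learning graphical models using multiplicative weights. FOCS 2017.
8. A. Montanari. Computational implications of reducing data to sufficient statistics. Electron. J. Stat. 9 (2015).
9. G. Bresler, D. Gamarnik, D. Shah. Hardness of parameter estimation in graphical models. NeurIPS 2014.
10. A. Jayakumar, S. Shukla, M. Vuffray, A. Lokhov, S. Misra. Computationally sufficient statistics for Ising models. arXiv:2602.12449.
11. H. C. Nguyen, J. Berg. Mean-field theory for the inverse Ising problem at low temperatures. arXiv:1204.5375.
12. A. Decelle, F. Ricci-Tersenghi. Solving the inverse Ising problem by mean-field methods in a clustered phase space with many states. arXiv:1501.03034.
13. P.-L. Loh, M. Wainwright. Structure estimation for discrete graphical models: generalized covariance matrices and their inverses. arXiv:1212.0478.
14. H. C. Nguyen, J. Berg. Bethe–Peierls approximation and the inverse Ising model. arXiv:1112.3501.
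15. F. Ricci-Tersenghi. The Bethe approximation for solving the inverse Ising problem: a comparison with other inference methods. arXiv:1112.4814.
16. A. Dembo, A. Montanari. Ising models on locally tree-like graphs. arXiv:0804.4726.
17. A. Montanari, E. Mossel, A. Sly. The weak limit of Ising models on locally tree-like graphs. arXiv:0912.0719.
18. A. Basak, A. Dembo. Ferromagnetic Ising measures on large locally tree-like graphs. arXiv:1205.4749.
19. J. Fan, J. Lv. Sure independence screening for ultrahigh dimensional feature space. J. R. Stat. Soc. B 70 (2008).
20. S. Hoory, N. Linial, A. Wigderson. Expander graphs and their applications. Bull. Amer. Math. Soc. 43 (2006).
21. B. Bollobás. The isoperimetric number of random regular graphs. European J. Combin. 9 (1988); and *Random Graphs*, 2nd ed., Cambridge University Press, 2001.
22. N. Alon, I. Benjamini, A. Stacey. Percolation on finite graphs and isoperimetric inequalities. Ann. Probab. 32 (2004).
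23. G. Grimmett. *The Random-Cluster Model*. Springer, 2006.
24. W. Evans, C. Kenyon, Y. Peres, L. Schulman. Broadcasting on trees and the Ising model. Ann. Appl. Probab. 10 (2000).
25. M. Krivelevich, B. Sudakov. The phase transition in random graphs: a simple proof. Random Structures Algorithms 43 (2013).
26. D. Achlioptas, A. Coja-Oghlan. Algorithmic barriers from phase transitions. FOCS 2008.
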